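# Critical defect concentration for coarse topological phases: optimal bounds from real-space determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coarse geometric $\mathbb Z/2$ invariant of a three-dimensional time-reversal symmetric insulator is defined for any disorder that leaves a gap. This Letter determines how many defects are needed to change it. If the host has gap $g_0$ and the disordered material has gap $g\le g_0$, the invariant survives defects of arbitrary arrangement and on-site strength up to a concentration of order $g_0g^2$. Scalar impurities attain this threshold, so it is optimal in both gaps. The standard finite-volume formula guarantees only $g^6$. For massive Dirac hosts, the protection extends to $g^2/\log(2/g_0)$, which is optimal up to the logarithm. Both bounds follow from a theorem on finite samples that needs no bulk gap for the disordered system.

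***Introduction.—*** Coarse geometry assigns strong topological invariants to insulators without any translational symmetry [1,2]. Setescak, Lewenkopf and Ludewig [3] evaluate the three-dimensional $\mathbb Z/2$ invariant as the sign of a finite determinant, using the spectral localizer [4,5]. They follow it numerically as the impurity concentration grows and find that the phase boundary moves. This raises the question of how small a concentration can change the phase.

Disorder-induced transitions have been studied through the Born approximation [6,7], impurity lattices and impurity bands [8,9], and homogenization [10]. Simulations find them at remarkably low concentrations [7,9]. These works exhibit mechanisms for a transition in particular models. They do not exclude one for general defects.

The available stability results are of two kinds. The first requires a perturbation whose norm is smaller than the gap [11], which rules out strong impurities. The second uses locality of the index, and allows strong perturbations far from the point where it is evaluated [12–14]. The bounds used in [3] require a ball of radius of order $g^{-2}$, as do the refined bounds of [13] for a homogeneous material. Such a ball is certain to be available without defects only at concentrations $\delta\lesssim g^6$. Even a ball as small as the correlation length $1/g$ would give only $\delta\lesssim g^3$.

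The argument below allows many defects inside one correlation volume. The relevant quantity is the total angle that the defects subtend, as seen from the centre of the localizer. This leads to the threshold $g_0g^2$, which to my knowledge is new. All proofs are given in the Supplemental Material (SM).

***Framework.—*** Let $X\subset\mathbb R^3$ be a Delone set and $K$ a finite-dimensional space with an anti-unitary $\mathrm T$, $\mathrm T^2=-1$. A *Hamiltonian* is a bounded self-adjoint operator of finite range on $\ell^2(X)\otimes K$ that commutes with $\mathrm T$. Put $E_F=0$ and choose the units of length and energy so that

$$
H_{xx'}=0\ \text{ for } |x-x'|>1,\qquad \sup_x\sum_{x'\ne x}\|H_{xx'}\|\le1. \tag{1}
$$

The size of the on-site terms is not restricted. The *gap* of $H$ is $\|H^{-1}\|^{-1}$.

Throughout, $H_0$ is the host and $H_1$ is the disordered material. Both satisfy (1), and they differ on a *defect set* $S\subset X$:

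$$
H_1-H_0=1_S(H_1-H_0)1_S .
$$

This covers impurity potentials, altered bonds and sites cut off from their neighbours. With $B(y,a)$ the closed ball, the concentration of a locally finite set $Z\subset\mathbb R^3$ is

$$
\delta(Z)=\liminf_{a\to\infty}\ \inf_{y}\frac{\#(Z\cap B(y,a))}{\operatorname{vol}B(y,a)} .
$$

It never exceeds the ordinary density.

Call the host *Dirac-like* with parameters $(b,g_0)$ if $\|H_0\|\le b$, its gap is at least $g_0$, and

$$
\|(H_0^{-1})_{xx'}\|\le b\,\omega(|x-x'|),\qquad \omega(d)=(1+d)^{-2}(1+g_0d)^{-2}. \tag{2}
$$

The letters $c,C$ denote positive constants that do not depend on the gaps or the defects. In statements about Dirac-like hosts they may depend on $b$ and $X$.

***The topological invariant.—*** For $y\notin X$, let $D=(x-y)\cdot\boldsymbol\gamma$, where $\boldsymbol\gamma$ are Pauli matrices on an auxiliary $\mathbb C^2$. Let $F=\chi(D>0)$, and let $p$ be the Fermi projection of a gapped $H$. The invariant of [3] is

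$$
\nu(H)=(-1)^{\dim\ker (F(1-2p)F+1-F)} .
$$

It is independent of $y$, multiplicative under direct sums, and constant along gapped symmetric norm-continuous paths [15]. For crystals it is the strong Fu–Kane–Mele index [2].

Let $H_\Lambda$ be the Dirichlet restriction of $H$ to $\Lambda=X\cap B(y,\rho)$, and set

$$
A(H)=H_\Lambda+i\kappa D_\Lambda .
$$

This matrix has a real determinant. Its smallest singular value $\widehat g(H)$ is the localizer gap. Since $\det(iD_\Lambda)>0$, the theorem of Doll and Schulz-Baldes [5, §5.7] takes the following form. If $H$ has gap $g$, then

$$
\nu(H)=\operatorname{sgn}\det A(H)\quad\text{whenever}\quad 0<\kappa<\frac{g^3}{12\|H\|\,\|[D,H]\|},\quad \rho>\frac{2g}{\kappa}. \tag{3}
$$

The main result is the following stability theorem.

**Theorem 1.** *Let $0<g\le g_0\le1$, and let $H_0$ and $H_1$ have gaps at least $g_0$ and $g$, respectively. Then $\nu(H_1)=\nu(H_0)$ in each of the following cases.*

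*(a) $S\subset\bigcup_{z\in Z}B(z,1/g_0)$ for a locally finite set $Z$ with*
$$\delta(Z)\le g_0g^2/40000 .$$

*(b) $H_0$ is Dirac-like with parameters $(b,g_0)$, and*
$$\delta(S)\le c\,g^2/\log(2/g_0).$$

In (a) one may take $Z=S$. More generally, an entire inclusion of radius $1/g_0$ counts as one defect. The constant in (a) depends neither on $X$ nor on the number of orbitals. Its dependence on the two gaps cannot be improved.

**Theorem 2.** *There are constants $c,C,\Delta>0$ with the following property. For all $0<g\le g_0\le c$, there are a four-orbital Hamiltonian $H_0$ on $\mathbb Z^3$ and a periodic set $S$ of density at most $Cg_0g^2$ such that*

- *$H_0$ has gap at least $g_0$ and $\nu(H_0)=+1$;*
- *$H_1=H_0+\Delta 1_S$ has gap at least $g$ and $\nu(H_1)=-1$.*

Scalar on-site impurities, the type used in [3], are therefore enough to reach the threshold.

***Finite-volume method.—*** Random impurities often fill the bulk gap, and practical values of $\kappa$ and $\rho$ lie outside the range (3). The statement behind Theorem 1 does not need either assumption.

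**Theorem 3.** *Let $0<g\le g_0\le 1$, $\kappa>0$ and $\widehat g(H_1)\ge g$. Then $\det A(H_1)$ and $\det A(H_0)$ have the same sign in each of the following cases.*

*(a) $\widehat g(H_0)\ge g_0$, $S\subset\bigcup_{z\in Z}B(z,1/g_0)$ with $Z$ locally finite, and*

$$
\sum_{z\in Z,\ |z-y|\le 11/g}|z-y|^{-3/2}\le \frac{g_0\,g^{1/2}}{120}. \tag{4}
$$

*(b) $H_0$ is Dirac-like with parameters $(b,g_0)$, $\widehat g(H_0)\ge g$, $\kappa\le cg^2$, $\rho\ge C/g$, and*

$$
\sum_{z\in S,\ |z-y|\le C/g}|z-y|^{-2}\le \frac{c\,g}{\log(2/g_0)} . \tag{5}
$$

For an application to random disorder, take $X=\mathbb Z^3$ and let $y$ be the centre of a unit cube. Suppose each site is defective with probability at most $\delta$, with arbitrary correlations. The sampling in [3] has this form with $\delta=2n/N$. With $Z=S$, the sums in (4) and (5) have expectations at most $C\delta g^{-3/2}$ and $C\delta/g$. Under the respective assumptions on $H_0,\kappa,\rho$, Markov's inequality gives

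$$
\mathbb P\big(\text{the signs differ and }\widehat g(H_1)\ge g\big)\le
\begin{cases}C\delta/(g_0g^2)&\text{in case (a)},\\ C\delta\log(2/g_0)/g^2&\text{in case (b)}.\end{cases} \tag{6}
$$

***Low-energy model.—*** The four-band Hamiltonian $H_t$ of [3] has Bloch matrix

$$
\widehat H_t(k)=2\gamma w+(m+2tw)\Gamma_0+2\lambda\sum_{j=1}^3\sin k_j\,\Gamma_j ,
$$

where $w=\sum_j(1-\cos k_j)$ and $m=\epsilon-6t$. The $\Gamma_j$ are anticommuting self-adjoint unitaries, and $(\epsilon,\lambda,\gamma)=(134,30,16)$ meV. With these parameters the gap closes at $t=\epsilon/6\approx22.3$ meV, slightly below the value $22.6$ meV quoted in [3].

Let $16\le t\le28$ meV and $m\neq0$. The energy unit $444$ meV ensures (1). The parity criterion [16] gives $\nu(H_t)=\operatorname{sgn}m$, because $m+2tw>0$ at the seven nonzero time-reversal invariant momenta. The SM shows that $H_t$ is Dirac-like with $g_0=c|m|$ and with $b$ independent of $t$.

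**Corollary 4.** *If defects of concentration $\delta$ turn $H_t$ into an insulator with gap $g_1$ and the opposite invariant, then*

$$
\min(g_1,|m|)\le C\sqrt{\delta\,\log(2/|m|)} . \tag{7}
$$

*Conversely, for $m>0$ and every $0<g\le cm$, some periodic defect set of density at most $Cg^2$ turns $H_t$ into a non-trivial insulator with gap at least $g$.*

The constants remain uniform as the clean critical point is approached.

***Conclusion and outlook.—*** The smallest concentration of defects that can take an insulator of gap $g_0$ to the other coarse phase with gap $g\le g_0$ is of order $g_0g^2$. For the model of [3] on its trivial side, it lies between $cg^2/\log(2/g_0)$ and $Cg^2$.

Whether the logarithm is necessary remains open. The constants have not been optimized, and they are too conservative to locate the numerical phase boundary of [3]. Theorem 1 assumes spectral gaps, so for random alloys with a filled gap the applicable statement is (6). A natural next question is the corresponding threshold in terms of a localization length.

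---

# Supplemental Material

The notation $\lesssim$ means $\le$ up to a constant $C$. By (1) and the Schur test,

$$
\|[H,h]\|\le \operatorname{Lip}(h) \tag{S1}
$$

for a scalar function $h$. The same holds for $h\cdot\boldsymbol\gamma$ with $h$ valued in $\mathbb R^3$, and for Dirichlet restrictions. Besides this, the proofs use three classical devices: a weighted estimate of Agmon type, a covering argument as in Cartan's lemma, and Hardy's inequality.

## I. A Damped Localizer

Fix $s>0$ and $0<\ell\le1/s$, and put

$$
r(x)=|x-y|,\qquad R=\max(r,\ell),\qquad \theta(x)=\frac{x-y}{R(x)},\qquad L=\frac2s .
$$

For $0\le\tau\le1$, let $H^\tau=(1-\tau)H_0+\tau H_1$, which satisfies (1). Define

$$
A_\tau=H^\tau_\Lambda+if\cdot\boldsymbol\gamma,\qquad f=\kappa(x-y)+s\theta .
$$

For any real field $f$, such a matrix commutes with the product of $\mathrm T$ and the spin-$\frac12$ time reversal on $\mathbb C^2$. This anti-unitary squares to $+1$, so the determinant is real.

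Suppose that $s<\widehat g(H_j)$ for $j=0,1$. Since $|\theta|\le1$, the term $s\theta$ can be switched on without creating a kernel. Hence $\det A_j$ and $\det A(H_j)$ have the same sign. **Theorem 3 therefore follows once every $A_\tau$ is shown to be invertible.**

Call a finite family of balls $B(z_i,a_i)$ a *screen* if

$$
r(z_i)\ge2\ell,\qquad \sum_i\frac{a_i+1}{r(z_i)}\le\frac18 .
$$

Given a screen, let $\Omega$ be the set of $x\in\Lambda$ with $r(x)<L$ that lie in none of its balls.

**Lemma S1.** *For every screen and every $\psi\in\ker A_\tau$,*

$$
\sum_{x\in\Omega}\frac{|\psi(x)|^2}{R(x)}\ge\frac s4\|\psi\|^2 . \tag{S2}
$$

*Proof.* Let primes denote values at $x'$. Expanding the squares gives

$$
|x-x'|^2-RR'|\theta-\theta'|^2=(R-R')\Big(\frac{r^2}{R}-\frac{r'^2}{R'}\Big).
$$

The right side is non-negative, since $R$ and $r^2/R$ are both non-decreasing in $r$. Thus

$$
|\theta-\theta'|\le |x-x'|/\sqrt{RR'} . \tag{S3}
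$$

On the enlarged ball $B(z_i,a_i+1)$ one has $r\ge\frac78r(z_i)>\ell$. By (S3), the component $\theta_j$ maps this ball into an interval of length $2\sqrt{8/7}\,(a_i+1)/r(z_i)$. The union $I_j$ of these intervals has measure less than $0.27$. Collapse the intervals by setting

$$
u_j(x)=\int_0^{\theta_j(x)}1_{\mathbb R\setminus I_j}(v)\,dv,\qquad j=1,2,3 .
$$

The field $u$ is constant on each enlarged ball and satisfies $|u-u'|\le|\theta-\theta'|$. Moreover $u\cdot\theta\ge0$ everywhere. Where $r\ge\ell$, the vector $\theta$ has unit length, so $u\cdot\theta\ge1-0.27\sqrt3>\frac12$. Since $f=(\kappa R+s)\theta$, it follows that

$$
u\cdot f\ge \tfrac s2\,1_{\{r\ge\ell\}} .
$$

Let $N=u\cdot\boldsymbol\gamma$, so that $\{N,f\cdot\boldsymbol\gamma\}=2u\cdot f$. The imaginary part of $\langle N\psi,A_\tau\psi\rangle=0$ then yields

$$
s\sum_{r\ge\ell}|\psi|^2\le|\langle\psi,[N,H^\tau_\Lambda]\psi\rangle|
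\le\sum_{x\ne x'}\|H^\tau_{xx'}\|\,|u-u'|\,|\psi(x)|\,|\psi(x')| .
$$

If a bond has an endpoint in a ball of the screen, both endpoints lie in the enlarged ball, and the bond contributes zero. For the other bonds, use (S3) and

$$
\frac{|\psi(x)||\psi(x')|}{\sqrt{RR'}}\le\frac{|\psi(x)|^2}{2R}+\frac{|\psi(x')|^2}{2R'} .
$$

By (1), and since $1/R\le s/2$ for $r\ge L$, this gives

$$
s\sum_{r\ge\ell}|\psi|^2\le\sum_\Omega\frac{|\psi|^2}R+\frac s2\|\psi\|^2 .
$$

The sites with $r<\ell$ belong to $\Omega$ and satisfy $s\le1/R$. Hence $s\sum_{r<\ell}|\psi|^2\le\sum_\Omega|\psi|^2/R$. Adding the last two inequalities proves (S2). ∎

A kernel vector must therefore carry weight outside every screen. The next two sections construct screens for which this is impossible.

## II. General Hosts

*Proof of Theorem 3(a).* Assume $S\ne\emptyset$. Take $s=g/2$ and $\ell=(g_0^2g)^{-1/3}$. Then $L=4/g$ and $1\le 1/g_0\le\ell\le1/g$.

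Condition (4) reads $\sum(\ell/r(z))^{3/2}\le1/120$. In particular, $r(z)\ge24\ell$ for each $z$ in the sum. Give these points the radii

$$
a_z=8\,\ell^{3/2}r(z)^{-1/2}+1/g_0 .
$$

Since $r(z)\le11/g$, one has $1\le1/g_0=\ell^{3/2}g^{1/2}\le\sqrt{11}\,\ell^{3/2}r(z)^{-1/2}$. Therefore $(a_z+1)/r(z)\le15(\ell/r(z))^{3/2}$, and the balls $B(z,a_z)$ form a screen.

Let $h(x)=\operatorname{dist}(x,S)$, so that $h(x)\ge\min_{z\in Z}(|x-z|-1/g_0)$. For $x\in\Omega$ and $z\in Z$ there are three cases.

1. If $r(z)>11/g$, then $|x-z|-1/g_0>6/g\ge6\ell$.
2. If $r(z)\le 11/g$ and $r(x)<r(z)/2$, then $|x-z|-1/g_0>11\ell$.
3. Otherwise $|x-z|-1/g_0>8\ell^{3/2}r(z)^{-1/2}$ and $R(x)\ge r(z)/2$.

Using $R\ge\ell$ in the first two cases, one obtains

$$
h^2R>32\,\ell^3\quad\text{on }\Omega. \tag{S4}
$$

Suppose $A_\tau\psi=0$ with $\psi\neq0$. Then $A_0\psi$ is supported in $S$, where $h$ vanishes. Hence $A_0h\psi=[(H_0)_\Lambda,h]\psi$. The smallest singular value of $A_0$ is at least $g_0-s\ge g_0/2$, so (S1) gives $\|h\psi\|\le2\|\psi\|/g_0$.

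By (S2), $\psi$ does not vanish identically on $\Omega$. Then (S4) implies

$$
\sum_\Omega\frac{|\psi|^2}R<\frac{\|h\psi\|^2}{32\ell^3}\le\frac{\|\psi\|^2}{8g_0^2\ell^3}=\frac s4\|\psi\|^2 ,
$$

which contradicts (S2). ∎

## III. Dirac-like Hosts

*Proof of Theorem 3(b).* Take

$$
\ell=1,\qquad s=\sigma g,\qquad M=\frac{\sigma s}{\log(2/g_0)},
$$

where $0<\sigma\le1/20$ will be fixed at the end. The implicit constants do not depend on $\sigma$. Let $S'=S\cap B(y,2L)$. For a suitable choice of $c,C$ in terms of $\sigma$, the hypotheses give

$$
\kappa\le s^2,\qquad\rho\ge2L,\qquad\mu:=\sum_{z\in S'}r(z)^{-2}\le M/100 .
$$

Note that $M\le s/8$ and that $r(z)\ge40$ on $S'$. Sums over $X$ are estimated using $\#(X\cap B(x,d))\lesssim d^3$ for $d\ge1$.

*Step 1: the screen.* For $z\in S'$, call a radius $d\in[1,2r(z)/3]$ *heavy* if

$$
\#(S'\cap B(z,d))\ge M\,d\,r(z).
$$

The radius $1$ is heavy, because $Mr(z)\le 2ML\le\frac12$. Let $d_z$ be the largest heavy radius. Points $z'\in B(z,d_z)$ have $r(z')\le5r(z)/3$, so

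$$
\frac{d_z}{r(z)}\le\frac3M\sum_{z'\in S'\cap B(z,d_z)}r(z')^{-2}\le 0.03 . \tag{S5}
$$

The Vitali lemma selects disjoint balls $B(z_i,d_{z_i})$ whose triples cover all the $B(z,d_z)$. By (S5) and disjointness,

$$
\sum_i\frac{3d_{z_i}+1}{r(z_i)}\le\frac{12\mu}M<\frac18 .
$$

The triples therefore form a screen, and $|x-z|>d_z$ for all $x\in\Omega$ and $z\in S'$. Maximality of $d_z$, together with $d_z<2r(z)/3$, gives

$$
\#\{z'\in S':|z-z'|\le\min(d,2r(z)/3)\}\le M\,d\,r(z)\qquad\text{for all } d>d_z . \tag{S6}
$$

*Step 2: representation of a kernel vector.* Suppose $A_\tau\psi=0$ and $\|\psi\|=1$. Extend $\psi$ by zero to $X$. Let $\eta=\min(1,\max(0,2-r/L))$ and $G=H_0^{-1}$. Then $\eta\psi=Gq_1+Gq_2$, where

$$
q_1=\eta1_{X\setminus S}H_0\psi+[H_0,\eta]\psi,\qquad q_2=\eta1_SH_0\psi .
$$

On $\Lambda\setminus S$ one has $H_0\psi=-if\cdot\boldsymbol\gamma\,\psi$. On the support of $\eta$, which lies in $\Lambda$, one has $|f|\le2\kappa L+s\le5s$. With (S1), this gives $\|q_1\|\le6s$. The vector $q_2$ is supported in $S'$ and has norm at most $b$. Finally, $\eta=1$ on $\Omega$.

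*Step 3: the term $q_1$.* For $1<\beta<3$,

$$
\sum_{x'}(1+|x-x'|)^{-2}R(x')^{-\beta}\lesssim R(x)^{1-\beta}.
$$

Apply this with $\beta=3/2$ and $\beta=5/2$. The Schur test with weight $R^{-3/2}$ and the bound (2) then give the Hardy inequality $\|R^{-1}G\|\lesssim1$. Consequently

$$
\|R^{-1/2}Gq_1\|^2\le\|R^{-1}Gq_1\|\,\|Gq_1\|\lesssim s^2/g_0\le\sigma s . \tag{S7}
$$

*Step 4: the term $q_2$.* By (2), it suffices to bound the norm of the scalar kernel $R(x)^{-1/2}\omega(|x-z|)$ on $\Omega\times S'$.

First restrict the kernel to $|x-z|>r(z)/4$. Splitting the sum at $R(x)=2r(z)$ gives

$$
\sum_{x:\,|x-z|>r(z)/4}\frac{1}{R(x)(1+|x-z|)^{4}}
\lesssim r(z)^{-4}\!\!\sum_{R\le2r(z)}\!\!R^{-1}+\!\!\sum_{R>2r(z)}\!\!R^{-5}\lesssim r(z)^{-2}.
$$

The squared Hilbert–Schmidt norm of this part is therefore $\lesssim\mu\lesssim\sigma s$.

Let $Q$ be the remaining part, where $|x-z|\le r(z)/4$. If $Q(x,z)Q(x,z')\neq0$, then $\frac34r(z')\le r(x)\le\frac54r(z)$. This forces $|z-z'|\le2r(z)/3$. For such pairs put $d=\max(|z-z'|,d_z)$. Then

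$$
(Q^*Q)(z,z')\lesssim r(z)^{-1}d^{-1}(1+g_0d)^{-2}. \tag{S8}
$$

The three factors arise as follows. The first comes from $R(x)\ge\frac34r(z)$. The third comes from $\max(|x-z|,|x-z'|)\ge d/2$. The second is the estimate

$$
\sum_{x:\,|x-z|>d_z}(1+|x-z|)^{-2}(1+|x-z'|)^{-2}\lesssim 1/d .
$$

If $d_z<2|z-z'|$, this follows from the usual convolution bound $C/(1+|z-z'|)$. Otherwise $|x-z'|\ge|x-z|/2$ throughout the sum, which is then $\lesssim1/d_z$.

Now group the points $z'$ according to $2^jd_z\le d<2^{j+1}d_z$. By (S6), (S8) and $d_z\geq1$, every row sum of $Q^*Q$ is

$$
\lesssim M\sum_{j\ge0}(1+2^jg_0)^{-2}\lesssim M\log(2/g_0)=\sigma s .
$$

Since $Q^*Q$ is symmetric with non-negative entries, $\|Q\|^2\lesssim\sigma s$.

Together with (S7), these bounds give $\sum_\Omega|\psi|^2/R\le C\sigma s$. Fixing $\sigma$ so that $C\sigma<1/4$ contradicts (S2). ∎

## IV. Passage to Infinite Volume

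*Proof of Theorem 1.* Let $H$ have gap at least $g$, and let $\psi$ be supported in $\Lambda$. By (S1),

$$
\|A(H)\psi\|^2\ge\|H\psi\|^2-\|1_{X\setminus\Lambda}H\psi\|^2+\kappa^2\|r\psi\|^2-\kappa\|\psi\|^2 .
$$

By (1), $\|1_{X\setminus\Lambda}H\psi\|\le\|1_{\{r>\rho-1\}}\psi\|$. If $\kappa(\rho-1)\ge1$, the third term therefore dominates the second, and $\widehat g(H)^2\ge g^2-\kappa$.

Put $g'=0.98g$ and $g_0'=0.98g_0$. For any $y\notin X$, choose $\kappa$ small and then $\rho$ large. Then (3) holds for both Hamiltonians, with $\widehat g(H_0)\ge g_0'$ and $\widehat g(H_1)\ge g'$. The conditions on $\kappa$ and $\rho$ in Theorem 3(b) also hold. It remains to find a centre $y$ satisfying (4) or (5).

In case (a),

$$
\int_{|x|\le11/g'}|x|^{-3/2}\,dx<306\,g'^{-3/2}.
$$

Take balls of radius tending to infinity along which the density of $Z$ tends to $\delta(Z)$. Average the sum in (4), with $g'$ in place of $g$, over $y$ in the concentric balls whose radius is smaller by $11/g'$. The upper limit of these averages is at most

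$$
306\,\delta(Z)\,g'^{-3/2}<g_0'g'^{1/2}/120,
$$

because $306\cdot120<0.98^3\cdot40000$. Hence (4) holds with $(g_0',g')$ on a set of centres of positive measure. In particular it holds for some $y\notin X$.

In case (b), the same averaging bounds the sum in (5) by $C\delta(S)/g'$. So (5) holds with $(g_0,g')$ for some $y\notin X$, provided the constant in Theorem 1(b) is small enough. Theorem 3 and (3) complete the proof. ∎

## V. Green Function of the Low-Energy Model

The eigenvalues of $\widehat H_t(k)$ are $2\gamma w\pm E$, where

$$
E^2=(m+2tw)^2+4\lambda^2\sum_j\sin^2k_j .
$$

In the stated range, $0\le t^2-\gamma^2\le\lambda^2$. Also $w^2+\sum_j\sin^2k_j\ge2w$. With energies in meV, it follows that

$$
E^2-(2\gamma w)^2\ge m^2+\big[8(t^2-\gamma^2)+4mt\big]w\ge m^2+416\,w .
$$

The last step holds because the bracket equals $-16t^2+536t-2048$. This function is concave, with values $2432$ at $t=16$ and $416$ at $t=28$.

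Return to the units (1). On $[-\pi,\pi]^3$ one has $w\asymp|k|^2$ and $E+2\gamma w\le2E\lesssim|m|+|k|$. The smallest singular value of $\widehat H_t(k)$ therefore satisfies

$$
E-2\gamma w\ge c(|m|+|k|).
$$

Put $g_0=c|m|$. Differentiating the inverse gives

$$
\|\partial^\alpha\widehat H_t(k)^{-1}\|\lesssim(g_0+|k|)^{-1-|\alpha|}\qquad(|\alpha|\le5).
$$

Split $\widehat H_t^{-1}$ by a smooth dyadic partition of unity into pieces supported where $g_0+|k|\asymp v$, with $v=2^jg_0\lesssim1$. Integration by parts bounds the Fourier coefficients of each piece by $Cv^2(1+v|x|)^{-5}$. The sum over $v$ is at most $C\omega(|x|)$.

This proves (2) uniformly in $t$. Applying Theorem 1(b) with $g=\min(g_1,g_0)$ gives (7).

## VI. Wire Networks

The constructions rely on two facts.

*Bounded clusters are trivial.* Consider a gapped direct sum of blocks supported on disjoint sets of uniformly bounded diameter. Each block can be diagonalized by a unitary commuting with $\mathrm T$, and the group of such unitaries is connected. The operator thus deforms to an on-site one. Its Fermi projection then commutes with $F$, so $\nu=+1$.

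*Eliminating bounded clusters preserves $\nu$.* Let $P$ be such a gapped direct sum, and write

$$
H=\begin{pmatrix}V&B\\B^*&P\end{pmatrix}=U^*\begin{pmatrix}\Sigma&0\\0&P\end{pmatrix}U,\qquad
U=\begin{pmatrix}1&0\\P^{-1}B^*&1\end{pmatrix},
$$

where $\Sigma=V-BP^{-1}B^*$. Suppose $\Sigma$ is invertible. Scaling the off-diagonal entry of $U$ to zero gives a gapped symmetric path of finite range, so $\nu(H)=\nu(\Sigma)$. Block inversion gives

$$
\|H^{-1}\|\le\|P^{-1}\|+(1+\|P^{-1}B^*\|^2)\,\|\Sigma^{-1}\| . \tag{S9}
$$

*The network.* Let $H_*$ be the non-trivial model $H_t$ at $t=28$ meV. Its on-site block $V_*=\epsilon\Gamma_0+6\gamma$ is invertible. Write $T_j=(H_*)_{0,e_j}$ for its hopping matrices.

For even $n$, let $P_n$ be the adjacency matrix of a path with $n$ sites. Its eigenvalues are $2\cos\frac{\pi l}{n+1}$ for $l=1,\dots,n$, so $\|P_n^{-1}\|\lesssim n$. The first column of $P_n^{-1}$ is $(0,1,0,-1,\dots)^{T}$, and the last column is its reverse. In particular,

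$$
(P_n^{-1})_{11}=(P_n^{-1})_{nn}=0,\qquad (P_n^{-1})_{1n}=-(-1)^{n/2}.
$$

Define an operator $W_n$ as follows.

- Place $V_*$ at each vertex $a\in(n+1)\mathbb Z^3$.
- Place $P_n\otimes1_K$ on each wire $a+e_j,\dots,a+ne_j$.
- Set $(W_n)_{a,a+e_j}=(-1)^{n/2}T_j$ and $(W_n)_{a+ne_j,\,a+(n+1)e_j}=1_K$, and add the adjoint entries.

Eliminating the wires leaves exactly $\Sigma=H_*$ on the dilated lattice. Dilation about $y$ does not affect $F$, so $\nu(\Sigma)=-1$. The columns above give $\|P^{-1}B^*\|^2\lesssim n$. Hence (S9) yields

$$
\nu(W_n)=-1,\qquad \operatorname{gap}(W_n)\ge c/n. \tag{S10}
$$

*Proof of Theorem 2.* Take $q\geq2$ even and $J\geq1$ odd, and let $n=J(q+1)+1$. On each wire, mark the sites at positions $1+i(q+1)$ for $0\le i\le J$. Both end sites are marked, and consecutive marks enclose $q$ unmarked sites.

To each marked site $x$ on a wire in direction $e_j$, attach the side site $x+e_{j+1}$ by the hopping $1_K$, with indices taken cyclically. Modulo $n+1$, the side sites have coordinates $(l,1,0)$, $(0,l,1)$ or $(1,0,l)$ with $l\ne0$. They are therefore distinct and lie on no wire.

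Let $H_0$ consist of $W_n$, these new bonds, and the following on-site energies: $1$ on marked sites, $0$ on side sites, and $1$ on all unused sites of $\mathbb Z^3$. Let $S$ be the set of side sites, and put $H_1=H_0+1_S$.

In $H_1$, eliminate the side sites. This subtracts $1$ from the energy of each marked site and leaves $W_n$ together with isolated sites. By (S9) and (S10), $\nu(H_1)=-1$ and the gap is at least $c/n$.

In $H_0$, eliminate each marked site together with its side site. The block of such a pair satisfies

$$
\begin{pmatrix}1&1\\1&0\end{pmatrix}^{-1}=\begin{pmatrix}0&1\\1&-1\end{pmatrix}.
$$

The rest of the system couples only to the marked site, and the corresponding entry of the inverse vanishes. The Schur complement thus consists of isolated vertices $V_*$, isolated segments $P_q$ and unused sites. Hence $\nu(H_0)=+1$, and (S9) gives a gap of at least $c/q$.

Multiply both operators by a fixed small $\Delta$, so that (1) holds. Since $n\le 3Jq$, the gaps of $H_0$ and $H_1$ are then at least $c_1/q$ and $c_1/(Jq)$ for a constant $c_1>0$. Choose $q$ as the largest even integer not exceeding $c_1/g_0$, and $J$ as the largest odd integer not exceeding $g_0/g$. The gaps are then at least $g_0$ and $g$. The density of $S$ is

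$$
\frac{3(J+1)}{(n+1)^3}\le\frac{6}{J^2q^3}\lesssim g_0g^2 .\qquad∎
$$

*Proof of the converse in Corollary 4.* For $m>0$ and $t\ge\gamma$,

$$
\tfrac12\{\Gamma_0,\widehat H_t(k)\}=m+2tw+2\gamma w\Gamma_0\ge m .
$$

Let $Y$ be the set of sites of the network $W_n$, and let $H'$ be the restriction of $H_t$ to $\mathbb Z^3\setminus Y$. Since $\Gamma_0$ acts on-site, $\frac12\{\Gamma_0,H'\}\ge m$ as well. Therefore $H'$ has gap at least $m$. The straight path from $H'$ to $\Gamma_0$ keeps this anticommutator strictly positive, so $\nu(H')=+1$.

Set $H_1=H'\oplus\Delta W_n$. By (S10), $\nu(H_1)=-1$ and the gap is at least $\min(m,c/n)$. The operator $H_1$ differs from $H_t$ only on $Y$ and its neighbours, a set of density at most $21/(n+1)^2$. Taking $n$ to be the largest even integer with $c/n\ge g$ proves the claim. ∎
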